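# A short proof of the branched pull-back theorem, and its exact range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costa e Silva stated that the pull-backs, by maps $(F_0^{\alpha_0}:F_1^{\alpha_1}:F_2^{\alpha_2})$, of plane foliations leaving the three coordinate lines invariant fill an irreducible component of the space of codimension one foliations on $\mathbb P^n$, $n\ge3$. We give a short proof when the exponents are pairwise coprime, and we show that the statement is false in all the remaining cases. The proof is a tangent space computation using one Cousin problem, Euler's formula and one Koszul relation. It is uniform in $n\ge 3$ and applies more generally to pull-backs from weighted projective planes.

## 1. Introduction

### The statement

Let $S=\mathbb C[z_0,\dots,z_n]$ and $\rho=\sum z_j\partial/\partial z_j$. We grade forms by $\deg z_j=\deg dz_j=1$. Let $\Omega_m$ be the space of polynomial 1-forms $\omega$ of degree $m$ with $i_\rho\omega=0$. Let $I_m\subset\Omega_m$ be the subscheme defined by $\omega\wedge d\omega=0$. The space $\mathrm{Fol}(m-2,n)$ of codimension one foliations of degree $m-2$ on $\mathbb P^n$ is the open subset of $\mathbb P(I_m)$ where the zero set of $\omega$ has codimension at least 2.

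Fix integers $\delta\ge2$ and $\alpha_0,\alpha_1,\alpha_2\ge2$, and a positive common multiple $\nu$ of the $\alpha_i$. Put

$$a_i=\nu/\alpha_i,\qquad m=\nu(\delta-1)+a_0+a_1+a_2. \tag{1}$$

A foliation of degree $\delta$ on $\mathbb P^2$ leaving the coordinate lines invariant is given by a form $X_0X_1X_2\sum A_i\,dX_i/X_i$, where the $A_i$ are homogeneous of degree $\delta-1$ and $\sum A_i=0$. Its pull-back by $(F_0^{\alpha_0}:F_1^{\alpha_1}:F_2^{\alpha_2})$, with $F_i\in S_{a_i}$, is given by

$$F_0F_1F_2\sum_i\alpha_i\,A_i(F_0^{\alpha_0},F_1^{\alpha_1},F_2^{\alpha_2})\,\frac{dF_i}{F_i}\ \in I_m .$$

Let $PB\subset \mathrm{Fol}(m-2,n)$ be the closure of this family. The main theorem of [CS1], Theorem B, asserts that $PB$ is a unirational irreducible component whenever $n\ge3$ and $1<\alpha_0<\alpha_1<\alpha_2$. (There the exponents are called $\alpha,\beta,\gamma$, our $\delta$ is $d$, and our $m-2$ is $\Gamma-1$.)

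**Theorem 1.** *Let $n\ge3$, $\delta\geq 2$ and $\alpha_0,\alpha_1,\alpha_2\ge2$.*

*(a) If the $\alpha_i$ are pairwise coprime, then $PB$ is a unirational, generically reduced irreducible component of $\mathrm{Fol}(m-2,n)$.*

*(b) Otherwise $PB$ is not an irreducible component. It is a proper subvariety of the component $\mathcal C$ of Theorem 2 below.*

So Theorem B of [CS1] needs a correction: it fails, for example, for the exponents $(2,3,4)$. We prove it in every case in which it is true. The argument in [CS1] assumes "for simplicity", in a remark in its §5.2, that $\gcd(\alpha_1\alpha_2,\alpha_0\alpha_2,\alpha_0\alpha_1)=1$. This condition is pairwise coprimality, and (b) shows that it cannot be removed. The later paper [CS2], on codimension two foliations, does include coprimality among its hypotheses.

We deduce Theorem 1 from a statement with arbitrary weights. Let $a_0,a_1,a_2$ be any positive integers and let $m>a_0+a_1+a_2$. On $\mathbb C^3$ put $\deg x_i=\deg dx_i=a_i$ and $E=\sum a_ix_i\partial/\partial x_i$. Set

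$$P=S_{a_0}\times S_{a_1}\times S_{a_2},\qquad V=\{\text{polynomial 1-forms }\eta\text{ on }\mathbb C^3\text{ of degree }m\text{ with }i_E\eta=0\}.$$

Call $\eta\in V$ *admissible* if $d\eta$ vanishes only at the origin and the zero set of $\eta$ has codimension at least 2.

**Theorem 2.** *Let $n\ge3$ and suppose that $V$ contains an admissible form. Then the closure $\mathcal C$ in $\mathrm{Fol}(m-2,n)$ of the set of foliations $[F^*\eta]$, with $(F,\eta)\in P\times V$, is a unirational, generically reduced irreducible component.*

### Previous results

Unbranched pull-back components are due to Camacho and Lins Neto [CL] for linear maps, and to Cerveau, Lins Neto and Edixhoven [CLE] in general.

The proof in [CS1] follows the geometric method of [CLE]. It uses the stability of Kupka and quasi-homogeneous singularities, deformations of complete intersections, weighted blow-ups, and a Jouanolou-type theorem providing non-algebraic separatrices.

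The simplest earlier approach that I know is that of Gargiulo Acea, Molinuevo, Quallbrunn and Velazquez [GMQV]. They compute the tangent space at pull-backs of split foliations on weighted projective spaces. For planes, their result gives Theorem 2 when $n\ge4$. Their proof uses depth estimates on a sequence of thickenings of the pulled-back singular scheme, Saito's division theorem on these thickenings, a determinantal resolution, and an iterative correction along powers of the base ideal.

Perrella [P] gives another approach for unweighted targets, through flag schemes and the stability of conical singularities. It also requires the source to have dimension at least 4.

### What is new

The main contribution is the proof. It uses none of the machinery just listed, and it needs no information about the singular sets beyond their codimension. To my knowledge, Theorem 1(b) is also new, as is the case $n=3$ of Theorem 2 for general weights, including generic reducedness.

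Here is the idea. A tangent vector $\theta$ at $\omega=F^*\eta$ satisfies $d\theta\wedge d\omega=0$. By the Poincaré lemma, $\theta=dg+\sum b_i\,dF_i$ locally wherever $d\omega\neq0$, hence outside a set of codimension 3. Lemma 4 makes this expression global. The Koszul complex then splits $b$ into a variation of $\eta$ and a variation of $F$.

Finding components by computing tangent spaces is the method of [CP], [CPV] and [GMQV]. Lemma 3(a,b) is the elementary case of de Rham–Saito division [Sa]. Lemmas 3(c) and 4 are in the spirit of the relative de Rham theory of [M] and [B]. The usual hypothesis of relative closedness, $d\theta\wedge dF_0\wedge dF_1\wedge dF_2=0$, is vacuous when $n=3$. We use local relative exactness instead, which is why $n=3$ needs no separate treatment.

## 2. Classical tools

We use the following three facts.

**(E) Euler's formula.** A form $\theta$ of degree $k$ satisfies $k\theta=d\,i_\rho\theta+i_\rho\, d\theta$. The same holds on $\mathbb C^3$ with $E$ in place of $\rho$. In particular, a closed element of $\Omega_m$ is zero.

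**(H) Removable singularities.** Holomorphic functions extend across analytic sets of codimension at least 2. If $\Sigma\subset\mathbb C^{n+1}$ is analytic of codimension at least 3, then $H^1(\mathbb C^{n+1}\setminus\Sigma,\mathcal O)=0$ [Sc]. Thus every additive holomorphic 1-cocycle on an open cover of $\mathbb C^{n+1}\setminus\Sigma$ is a coboundary.

**(K) Regular sequences** ([BH, §§1.6, 2.1], [St, §3]). Let $Q=(Q_0,Q_1,Q_2)$ be homogeneous elements of $S$ of positive degree whose common zero set has codimension 3. Then $S$ is a free $\mathbb C[Q_0,Q_1,Q_2]$-module with a homogeneous basis containing $1$. Moreover the Koszul complex of $Q$ is exact. In terms of dot and cross products on $S^3$, this says

$$Q\cdot b=0\ \Rightarrow\ b=Q\times G\ \text{ for some }G\in S^3,\qquad Q\times G=0\ \Rightarrow\ G=hQ\ \text{ for some }h\in S.$$

## 3. From local to global relative exactness

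In this section we fix $F\in P$ such that the zero set of
$$W=dF_0\wedge dF_1\wedge dF_2$$
has codimension at least 2. We write $R=\mathbb C[F_0,F_1,F_2]$ and $b\cdot dF=\sum b_i\,dF_i$.

**Lemma 3.** *Let $\xi,\xi_0,\xi_1,\xi_2$ be holomorphic 1-forms on an open subset of $\mathbb C^{n+1}$.*

*(a) If $\xi\wedge W=0$, then $\xi=c\cdot dF$ for a unique holomorphic triple $c$.*

*(b) If $\sum\xi_i\wedge dF_i=0$, then $\xi_i=\sum_j s_{ij}\,dF_j$ for a unique holomorphic matrix $s$, and $s$ is symmetric.*

*(c) If $h\in S_k$ and $dh\wedge W=0$, then $h\in R$.*

*Proof.* (a) Where $W\ne0$ this is linear algebra. The coefficients extend by (H).

(b) Wedging with two of the $dF_j$ gives $\xi_i\wedge W=0$, so (a) applies. Symmetry follows because the forms $dF_i\wedge dF_j$, $i<j$, are independent where $W\neq0$.

(c) We use induction on $k$, the case $k\le0$ being trivial. By (a), $dh=c\cdot dF$, and taking homogeneous parts shows that $c_i\in S_{k-a_i}$. Since $\sum dc_i\wedge dF_i=0$, part (b) gives $dc_i\wedge W=0$. By induction $c_i\in R$. Hence $kh=i_\rho dh=\sum a_iF_ic_i\in R$. ∎

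**Lemma 4.** *Let $\theta$ be a homogeneous polynomial 1-form, and let $\Sigma\subset\mathbb C^{n+1}$ be an analytic set of codimension at least 3. Suppose that near each point outside $\Sigma$ we can write $\theta=dg+b\cdot dF$ with $g,b_i$ holomorphic. Then $\theta$ belongs to*
$$B=\{dg+b\cdot dF:\ g\in S,\ b\in S^3\}.$$

*Proof.* We use induction on $k=\deg\theta$. If $k\le0$ then $\theta=0$.

Cover $\mathbb C^{n+1}\setminus\Sigma$ by open sets $U_\lambda$ on which $\theta=dg^\lambda+b^\lambda\cdot dF$. On $U_\lambda$ we have

$$d\theta=\sum_i db_i^\lambda\wedge dF_i. \tag{2}$$

By Lemma 3(b), on $U_\lambda\cap U_\mu$ there is a unique symmetric holomorphic matrix $s^{\lambda\mu}$ with
$$db^\lambda_i-db^\mu_i=\sum_js^{\lambda\mu}_{ij}\,dF_j.$$
By uniqueness these matrices form a cocycle. Applying (H) to the entries with $i\le j$, we get $s^{\lambda\mu}=s^\lambda-s^\mu$ with $s^\lambda$ symmetric and holomorphic on $U_\lambda$.

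The forms $db_i^\lambda-\sum_js^\lambda_{ij}\,dF_j$ therefore glue. By (H) they extend to holomorphic 1-forms $\xi_i$ on $\mathbb C^{n+1}$. Since $s^\lambda$ is symmetric, (2) gives

$$d\theta=\sum_i\xi_i\wedge dF_i. \tag{3}$$

Replace each $\xi_i$ by the part of degree $k-a_i$ of its Taylor series at $0$. This preserves (3).

Subtract (2) from (3) and apply Lemma 3(b) again. On $U_\lambda$, each $\xi_i-db_i^\lambda$ is a holomorphic combination of the $dF_j$. So $\xi_i$ satisfies the hypothesis of the lemma and has degree less than $k$. By induction, $\xi_i\in B$.

The identity $F_i\,dg=d(F_ig)-g\,dF_i$ shows that $F_iB\subset B$. Hence, by (E) and (3),

$$k\theta=d(i_\rho\theta)+\sum_i(i_\rho\xi_i)\,dF_i-\sum_ia_iF_i\,\xi_i\ \in B.\qquad∎$$

## 4. Proof of Theorem 2

Put $\ell=m-a_0-a_1-a_2>0$. For $\eta=\sum\eta_i\,dx_i\in V$, let $Z$ be its curl:

$$d\eta=Z_0\,dx_1\wedge dx_2+Z_1\,dx_2\wedge dx_0+Z_2\,dx_0\wedge dx_1,\qquad \deg Z_i=\ell+a_i .$$

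By (E),

$$m\eta=i_E\,d\eta=(Z\times E)\cdot dx. \tag{4}$$

Conversely, if $Z$ is a divergence-free field with $\deg Z_i=\ell+a_i$, then (4) defines an element of $V$, whose curl is $Z$ by (E). So the curl identifies $V$ with the space of such fields.

By (4), the top-degree form $\eta\wedge d\eta$ is killed by $i_E$, so it is zero. We thus have a polynomial map

$$\Phi:P\times V\to I_m,\qquad \Phi(F,\eta)=F^*\eta .$$

Differentiating $\sum\eta_i(F)\,dF_i$ and using $\eta_i(F)\,dG_i=d(\eta_i(F)G_i)-G_i\,d(\eta_i(F))$, we find its derivative at $(F,\eta)$ in the direction $(G,\zeta)\in P\times V$:

$$D\Phi(G,\zeta)=F^*\zeta+\big(Z(F)\times G\big)\cdot dF+d\Big(\sum_i\eta_i(F)\,G_i\Big). \tag{5}$$

**Lemma 5.** *Let $\eta$ be admissible, let $F\in P$ be general, and put $\omega=F^*\eta$. Then the zero sets of $W$ and $\omega$ have codimension at least 2, and the zero set of $d\omega$ has codimension at least 3.*

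*Proof.* By counting dimensions in $P\times(\mathbb C^{n+1}\setminus0)$, it suffices to fix $z\ne0$ and show that vanishing at $z$ is a condition of the stated codimension on $F$.

Choose linear coordinates with $z=(1,0,\dots,0)$. The entries of $x=F(z)$ and of $v_j=\partial F/\partial z_j(z)$, $1\le j\le n$, are distinct coefficients of $F$, so they vary freely. The Jacobian matrix at $z$ is $(E(x),v_1,\dots,v_n)$, an arbitrary $3\times(n+1)$ matrix.

Hence $W(z)=0$ is a condition of codimension $n-1\ge2$. If $\omega(z)=0$, then $W(z)=0$ or $\eta(x)=0$, so this also has codimension at least 2.

Now consider $d\omega(z)=0$. The case $x=0$ has codimension 3. If $x\ne0$, then $d\eta(x)$ induces a nonzero area form on the plane $\mathbb C^3/\mathbb CZ(x)$. So $d\omega(z)=0$ means that $E(x),v_1,\dots,v_n$ span at most a line in this plane. There are two cases.

- If $\eta(x)\ne0$, then $E(x)$ is nonzero in the plane by (4). We get $n\ge3$ independent linear conditions on the $v_j$.
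- If $\eta(x)=0$, then $x$ lies in a set of codimension at least 2, and the $v_j$ satisfy a further condition of codimension $n-1$. ∎

**Proposition 6.** *Let $F,\eta,\omega$ be as in Lemma 5. Every $\theta\in\Omega_m$ with $\omega\wedge d\theta+\theta\wedge d\omega=0$ lies in the image of $D\Phi$.*

*Proof.* Applying $d$ to the equation gives
$$d\theta\wedge d\omega=0.$$

*Step 1: $\theta\in B$.* Let $p$ be a point with $d\omega(p)\ne0$. Then $Z(F(p))\ne0$. Near $F(p)$ the field $Z$ has two independent first integrals $\varphi,\psi$, and $d\eta=f\,d\varphi\wedge d\psi$ for some holomorphic $f$.

Since $d\omega(p)\ne0$, the functions $y_0=\varphi\circ F$ and $y_1=\psi\circ F$ are part of a coordinate system $y_0,\dots,y_n$ at $p$, and $d\theta\wedge dy_0\wedge dy_1=0$. The Poincaré lemma in $y_2,\dots,y_n$, with $y_0,y_1$ as parameters, gives
$$\theta=dg+c_0\,dy_0+c_1\,dy_1$$
near $p$. Here $dy_0,dy_1$ are holomorphic combinations of the $dF_i$.

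So Lemma 4 applies with $\Sigma=\{d\omega=0\}$. Taking homogeneous parts, we obtain

$$\theta=dg+b\cdot dF,\qquad g\in S_m,\quad b_i\in S_{m-a_i}.$$

*Step 2: splitting $b$.* Put $Q=Z(F)\in R^3$. We have $\{F=0\}\subset\{Q=0\}\subset\Sigma$, so (K) applies to both $F$ and $Q$. In particular there is a degree-preserving $R$-linear projection $\pi:S\to R$.

Since $dF_i\wedge d\omega=Q_iW$ and $dQ_i\wedge W=0$, we get

$$0=d\theta\wedge d\omega=\sum_iQ_i\,db_i\wedge W=d(Q\cdot b)\wedge W.$$

By Lemma 3(c), $Q\cdot b\in R$. Therefore $Q\cdot b=\pi(Q\cdot b)=Q\cdot\pi b$. By (K),

$$b=\pi b+Q\times G$$

for some $G\in S^3$. Taking homogeneous parts, we may assume $G\in P$.

We have $\pi b\cdot dF=F^*\zeta_0$ for a polynomial 1-form $\zeta_0$ of degree $m$ on $\mathbb C^3$. The form $\zeta=\frac1m\,i_E\,d\zeta_0$ lies in $V$, and $d\zeta=d\zeta_0$ by (E). By (5), $\theta-D\Phi(G,\zeta)$ is closed. It lies in $\Omega_m$, so it is zero. ∎

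*End of the proof of Theorem 2.* Let $C\subset I_m$ be the closure of the image of $\Phi$. It is an irreducible cone. Proposition 6 says that $D\Phi$ maps onto the Zariski tangent space $T_\omega I_m$. Hence

$$\dim C\ \ge\ \operatorname{rank}D\Phi\ =\ \dim T_\omega I_m\ \ge\ \dim_\omega I_m\ \ge\ \dim C. \tag{6}$$

All these numbers are equal. So $I_m$ is smooth at $\omega$, and $C$ is its unique component through $\omega$. By Lemma 5, $[\omega]\in\mathrm{Fol}(m-2,n)$. Thus $\mathcal C=\mathbb P(C)\cap\mathrm{Fol}(m-2,n)$ is a generically reduced irreducible component. It is unirational because the vector space $P\times V$ dominates it. ∎

## 5. Proof of Theorem 1(a)

Take $a_i$ and $m$ as in (1), so that $\ell=\nu(\delta-1)$. Put $X=(x_0^{\alpha_0},x_1^{\alpha_1},x_2^{\alpha_2})$. Let $V_0\subset V$ be the subspace of forms of the shape

$$x_0x_1x_2\sum_i\alpha_iA_i(X)\frac{dx_i}{x_i},\qquad A_i\text{ homogeneous polynomials of degree }\delta-1 .$$

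For such a form, the condition $i_E\eta=0$ is exactly $\sum A_i=0$. So $PB$ is the closure of the set of foliations given by $\Phi(P\times V_0)$. Theorem 1(a) now follows from Theorem 2 and the next lemma.

**Lemma 7.** *The space $V_0$ contains an admissible form. If the $\alpha_i$ are pairwise coprime, then $V_0=V$.*

*Proof.* Take indices modulo 3, and put

$$k_i=\alpha_i(\delta-1),\qquad u_i=x_i^{k_i},\qquad L_i=u_i-(k_{i+1}+1)u_{i+1},\qquad Z_i=x_iL_i .$$

Each $u_i$ has degree $\ell$. The terms $\partial Z_i/\partial x_i=(k_i+1)u_i-(k_{i+1}+1)u_{i+1}$ sum to zero. By (4), $Z$ is the curl of the form $\eta\in V_0$ with

$$m\,\eta_i=x_{i+1}x_{i+2}\,(a_{i+2}L_{i+1}-a_{i+1}L_{i+2}).$$

Suppose $Z(x)=0$ and $x_i\ne0$ for some $i$. Then $u_i=(k_{i+1}+1)u_{i+1}$, so $x_{i+1}\ne0$. Going around the cycle gives $\prod(k_j+1)=1$, which is absurd. So $d\eta$ vanishes only at $0$.

The coefficient $\eta_i$ contains the monomial $x_{i+1}x_{i+2}u_{i+1}$, so $\eta$ does not vanish identically on the plane $x_i=0$. Off the coordinate planes, $\eta=0$ forces $(L_0,L_1,L_2)\in\mathbb C\,(a_0,a_1,a_2)$. The $L_i$ are independent linear forms in $u$, with determinant $1-\prod(k_j+1)$. So $u$ lies on a line and $x$ lies on a curve. Thus $\eta$ is admissible.

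Now let the $\alpha_i$ be pairwise coprime. Every monomial term of an element of $V$ is a constant multiple of
$$x_0x_1x_2\cdot x_0^{e_0}x_1^{e_1}x_2^{e_2}\,\frac{dx_i}{x_i},\qquad e_j\ge-1,\qquad \sum_j\frac{e_j}{\alpha_j}=\delta-1 .$$
Clearing denominators and using coprimality gives $\alpha_j\mid e_j$. Since $e_j\ge-1>-\alpha_j$, we get $e_j\ge0$. So $x_0^{e_0}x_1^{e_1}x_2^{e_2}$ is a monomial of degree $\delta-1$ in $X$, and $V=V_0$. ∎

## 6. Proof of Theorem 1(b)

This section is not needed for Theorem 1(a). We first compute the dimension of $\mathcal C$.

Let $r$ be the number of pairs $(i,M)$, where $M$ is a monomial in $x_0,x_1,x_2$ of degree $a_i$ not involving $x_i$. The only other monomial of degree $a_i$ is $x_i$ itself. So the polynomial vector fields $H$ on $\mathbb C^3$ with $\deg H_i=a_i$ form a space of dimension $3+r$.

**Lemma 8.** *Under the hypotheses of Theorem 2, $\dim\mathcal C=\dim P+\dim V-r-4$.*

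*Proof.* By (6), it suffices to show that $\dim\ker D\Phi=3+r$ at a point $(F,\eta)$ as in Lemma 5. We keep the notation $Q$ and $\pi$ from the proof of Proposition 6.

Suppose $D\Phi(G,\zeta)=0$. Wedging (5) with $W$ and using Lemma 3(c) gives $\sum\eta_i(F)G_i\in R$. Comparing the coefficients of the $dF_i$ in (5) then gives $Q\times G\in R^3$. Hence $Q\times(G-\pi G)=0$.

By (K), $G-\pi G=hQ$, where $h$ has degree $-\ell<0$ and so is zero. Thus $G=H(F)$ for a field $H$ as above. Since $F$ is dominant, $G$ determines both $H$ and $\zeta$.

Conversely, each such $H$ commutes with $E$, so the Lie derivative $\mathcal L_H\eta$ lies in $V$. By (5) and Cartan's formula, $(H(F),-\mathcal L_H\eta)\in\ker D\Phi$. ∎

Now take the weights (1). By Lemma 7, Theorem 2 applies whether or not the exponents are coprime, and $PB\subset\mathcal C$.

The diagonal torus $(\mathbb C^*)^3$ acts on $P\times V_0$ by $t\cdot(F,\eta)=(t\circ F,(t^{-1})^*\eta)$. This action preserves $\Phi$, and its general orbits have dimension 3. After projectivizing, we get

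$$\dim PB\le\dim P+\dim V_0-4 .$$

By Lemma 8, it remains to show that $\dim V\ge\dim V_0+r+1$ when the exponents are not pairwise coprime.

Renumber so that $q=\gcd(\alpha_0,\alpha_1)>1$. Identify $V$ with the space of divergence-free fields as in Section 4, and write $\partial_i=\partial/\partial x_i$. The curl of an element of $V_0$ involves only monomial fields $x_iN\,\partial_i$ with $N$ a monomial in $X$.

With $k_i,u_i$ as in Lemma 7, the monomial
$$y=x_0^{\alpha_0/q}\,x_1^{k_1-\alpha_1/q}$$
has degree $\ell$ and is not a monomial in $X$. Consider the following fields:

- $u_{i+1}M\,\partial_i$, for each of the $r$ pairs $(i,M)$;
- $y\,\big(x_0\partial_0-(1+\alpha_0/q)\,x_2\partial_2\big)$.

These $r+1$ fields are divergence-free and have the required degrees. They involve pairwise disjoint sets of monomial fields, none of which occurs in the curl of an element of $V_0$. So they are linearly independent modulo $V_0$. Therefore $\dim PB<\dim\mathcal C$. ∎

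**Example.** Take exponents $(2,3,4)$, $\nu=12$ and $\delta=2$. The weights are $(6,4,3)$ and $m=25$. Counting monomials gives $\dim V=10$, $\dim V_0=6$ and $r=1$. So for every $n\ge 3$, the family $PB$ has codimension at least 3 in the component $\mathcal C\subset\mathrm{Fol}(23,n)$.

**Remark.** Theorem 2 also recovers the components of [CL] and [CLE] for all $n\ge3$. Take $a_0=a_1=a_2=\nu$ and $m=\nu(\delta+2)$. Jouanolou's field $Z=(x_1^\delta,x_2^\delta,x_0^\delta)$ gives an admissible form.
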